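\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\title{Irreducible Vector Bundles on Kato Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\hol}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\z}{\mathbf{z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

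\begin{document}

\begin{abstract}
We determine, in every rank $r\ge2$ and on every \name{Kato} surface, which topological vector bundles carry an irreducible
holomorphic structure, that is, one without non-zero subsheaves of lower rank. Such a structure exists whenever the
discriminant exceeds the least value allowed for holomorphic bundles. At the least value, it exists on an \name{Enoki} surface
if and only if $r$ is prime to $c_1\cdot K$. On the other \name{Kato} surfaces it exists if and only if $r$ does not divide
$c_1$, with exactly three exceptions, all of rank two and on half \name{Inoue} surfaces with $b_2\le3$. The main step is to show
that an irreducible bundle of minimal discriminant is a modification of the direct image of a line bundle on the cyclic cover of
degree $r$.
\end{abstract}

\maketitle

\section{Introduction}

On a projective surface every holomorphic vector bundle is \emph{filtrable}: it has a flag of coherent subsheaves of all ranks.
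On a non-algebraic surface a bundle may instead be \emph{irreducible}, having no non-zero subsheaf of lower rank at all. Such
bundles are stable for every \name{Gauduchon} metric, so they appear in instanton moduli spaces whichever metric is chosen.
They cannot be written as extensions, and it is a basic problem to decide which \name{Chern} classes they can have.

\name{G.~Elencwajg} and \name{O.~Forster} found irreducible bundles on tori by a deformation argument \cite{EF}.
\name{C.~B\u anic\u a} and \name{J.~Le~Potier} then studied the question on arbitrary non-algebraic surfaces \cite{BL}. They
determined the \name{Chern} classes of filtrable bundles and obtained irreducible bundles of rank two when the discriminant
\[
	\Delta=2rc_2-(r-1)c_1^2
\]
is large enough. Further existence results are in \cite{Toma,AT}, in \cite{PT} for higher rank on \name{K\"ahler} surfaces, and
in \cite{BM} for non-\name{K\"ahler} elliptic surfaces. On the known surfaces of class VII, \name{A.~Teleman} and \name{M.~Toma}
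showed that a topological bundle has a holomorphic structure exactly when it has a filtrable one, namely when
$\Delta\ge m(r,c_1)$ for an explicit bound $m(r,c_1)$ \cite{TT}. This does not say when an irreducible structure exists.
Irreducible bundles of rank two with $c_1=K$ and $c_2=0$, which lie on the bound, play a central part in \name{Teleman}'s work
on curves on class VII surfaces \cite{T05,T10}. For these \name{Chern} classes and $b_2=1$, \name{K.~Sch\"obel} showed that
there is none on the half \name{Inoue} surface, and exactly one with determinant $\hol K$ on each of the other surfaces. He also
noted that this bundle splits on the double cover \cite{Sch}.

In this article we solve the existence problem for irreducible bundles on \emph{all} \name{Kato} surfaces, in \emph{all} ranks
and for all \name{Chern} classes (theorem~\ref{thm:main}). According to the recent proof of the global spherical shell
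conjecture \cite{OAI,Li}, these are all the minimal class VII surfaces with $b_2>0$. Our arguments do not depend on that proof.
If $\Delta>m(r,c_1)$, an irreducible structure always exists. If $\Delta=m(r,c_1)$, the answer depends on the complex structure
of the surface. On \name{Enoki} surfaces the condition is $\gcd(r,c_1\cdot K)=1$. On all others it is $\Delta>0$, except for
$r=2$ and $c_1\equiv K\bmod2$ on three half \name{Inoue} surfaces.

Above the bound we use deformation theory, in the tradition of \cite{EF,BL}, together with a sharp estimate for the
\name{Euler} form. The substance of the problem is on the bound. There an irreducible bundle can be normalised so that none of
its flat twists has any cohomology. This forces its pull-back to the universal cover to have meromorphic sections near one end.
The bundle thereby becomes a linear difference equation over the contracting germ of the surface. We solve this equation after a
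ramified base change and conclude that the bundle comes from a line bundle on a cyclic cover. What remains is an elementary
question about the action of the germ on monomials.

Several of the tools are borrowed. The \name{Fourier} transform on an infinite cyclic cover is due to \name{Taubes}
\cite{Taubes}, and it is applied to line bundles on class VII surfaces in \cite{OAI}. Sections are produced as in
\name{Grauert}'s solution of the \name{Levi} problem \cite{Grauert}. Our choice of base change follows the \name{Newton} polygon
method for $q$-difference and \name{Mahler} equations \cite{Sauloy,Roques}. \name{Fredholm} theory for composition with a
contraction was used on \name{Hopf} manifolds in \cite{Mall}, and direct images under coverings are a known source of
irreducible bundles (see \cite{AT}).

\medskip

Section~\ref{sec:kato} collects what we need about \name{Kato} surfaces, and section~\ref{sec:chern} the numerical invariants of
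sheaves on them. Bundles above the bound are treated in section~\ref{sec:above}. For bundles on the bound we construct
meromorphic sections (section~\ref{sec:sections}), reduce to line bundles (section~\ref{sec:minimal}) and decide which line
bundles occur (section~\ref{sec:line}). The last section puts the results together.

\section{Kato surfaces}
\label{sec:kato}

We refer to \cite{Kato,Dloussky} for the following construction. Let $B\subset\C^2$ be the unit ball and
$\Pi\colon\hat B\to B$ a composition of $b\ge1$ blow-ups, with exceptional curves $C_i$ and centres $p_0=0$ and
$p_i\in C_{i-1}$. Let $\sigma\colon\bar B\to\hat B$ be a holomorphic embedding with $\sigma(0)=p_b\in C_{b-1}$. The
\emph{\name{Kato} surface} $S$ is obtained from $A=\hat B\setminus\sigma(B)$ by gluing its two boundary spheres with
$\sigma\circ\Pi$. The map $F=\Pi\circ\sigma$ fixes $0$ and satisfies $|F(x)|\le q|x|$ for some $q<1$.

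The surface $S$ is minimal of class VII, with $b_2(S)=b$, $\pi_1(S)\cong\Z$ and $\chi(\hol O)=0$. It contains only finitely many
curves and its meromorphic functions are constant. The group $\Pic^0(S)\cong\C^*$ consists of the flat line bundles
$\hol F_\lambda$. For $0\le i<b$ let $D_i\subset\hat B$ be the total transform of $C_i$. The bundle $\hol O(D_i)$ is trivial
near the outer sphere and over $\sigma(\bar B)$, so it glues to a line bundle $\hol L_i$ on $S$. The classes
$e_i=c_1(\hol L_i)$ form a basis of $H^2(S,\Z)$, and
\[
	e_i\cdot e_j=-\delta_{ij},\qquad K:=c_1(\hol K)=e_0+\dots+e_{b-1},
\]
where $\hol K$ is the canonical bundle. By adjunction and minimality,
\begin{equation}
	\label{eq:nef}
	K\cdot D\ge0\qquad\text{for every effective divisor }D.
\end{equation}

The universal cover $\tilde S$ is a chain of copies $A_n$, $n\in\Z$, of $A$, with deck transformation
$\gamma\colon A_n\to A_{n+1}$. The cyclic cover $\pi_n\colon S_n=\tilde S/\gamma^n\to S$ is the \name{Kato} surface of $F^n$.
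Its basis $e_0,\dots,e_{nb-1}$ satisfies $\pi_n^*e_i=\sum_se_{i+sb}$. Let $U$ be the interior of $\bigcup_{n\ge0}A_n$. The maps
$F^n\circ\Pi$ on $A_n$ define
\[
	\varpi\colon U\longrightarrow B,\qquad\varpi\circ\gamma=F\circ\varpi .
\]
This map is biholomorphic over $B\setminus\{0\}$, and $\varpi^{-1}(0)$ is a union of curves. For every neighbourhood $V$ of
$0$, the set $\varpi^{-1}(V)$ contains $\gamma^nU$ for large $n$. By \name{Levi}'s extension theorem it has the same meromorphic
functions as $V$.

Repeating the blow-ups periodically gives infinitely near points $p_i$ and exceptional curves $C_i$ for all $i\in\Z$, and the
construction of $S$ may be started at any index. Let $Z_i$ be the germ at $p_i$ of $\bigcup_{j<i}C_j$. It has one or two
branches, and $p_i$ is called \emph{free} if it has one. The surface is
\begin{itemize}
	\item an \emph{\name{Enoki} surface} if all $p_i$ are free (this includes the parabolic \name{Inoue} surfaces);
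	\item an \emph{\name{Inoue}-\name{Hirzebruch} surface} if no $p_i$ is free;
	\item \emph{intermediate} otherwise. We then number the points so that $p_0$ is free.
\end{itemize}

Suppose that the strict transforms of a branch $\Gamma\not\subset Z_0$ at $p_0$ contain all $p_i$, $i\ge0$. Embedded resolution
and periodicity show that $S$ is then an \name{Enoki} surface, and that $\Gamma$ is unique, smooth and transverse to $Z_0$. We
put $Z=Z_0\cup\Gamma$ in this case and $Z=Z_0$ otherwise. Then $F^{-1}(Z)=Z$ as germs. Every other branch, and every point of
indeterminacy, leaves the sequence $(p_i)$ after finitely many steps. This gives:

\begin{lemma}
	\label{lem:monomial}
	Let $g\ne0$ be a meromorphic germ at $0$. For large $n$ the divisor of $g\circ F^n$ is supported on $Z$, and $g\circ F^n$ or
	its inverse is holomorphic.
\end{lemma}

Let $\Lambda$ be the group of divisor germs supported on $Z$, and $\varphi=F^*\colon\Lambda\to\Lambda$. Choose coordinates with
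$Z_0=\{z=0\}$ or $\{zw=0\}$, and with $\Gamma=\{w=0\}$ if $\Gamma$ exists. Write $\z^\xi$ for the monomial with divisor
$\xi\in\Lambda$, so that $\z^\xi\circ F$ is $\z^{\varphi\xi}$ times a unit. Finally put
\[
	m_i=\sigma^*D_i\in\Lambda,\qquad 0\le i<b .
\]

\begin{lemma}
	\label{lem:weights}
	\begin{enumerate}
		\item On an \name{Enoki} surface all $m_i$ equal $Z_0$. We have $z\circ F=z\cdot\text{unit}$, where the unit has a value
		$\tau$ at $0$ with $0<|\tau|<1$. If $\Gamma$ exists, then $\varphi\Gamma=\Gamma+bZ_0$.
		\item On an intermediate surface $\Lambda=\Z$ and $\varphi$ is multiplication by an integer $k\ge2$. We have
		$1\le m_i\le k$, and $m_i=(k+1)/2$ for at most one $i$.
		\item On an \name{Inoue}-\name{Hirzebruch} surface $\varphi$ is an automorphism of $\Lambda\cong\Z^2$, and
		$\sum_im_i\in(\varphi-1)\Lambda$. Each $u=m_i$ is part of a basis $(u,v)$ with
		\begin{equation}
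			\label{eq:matrix}
			\varphi u=\alpha u+fv,\qquad\varphi v=\beta u+\delta v,\qquad0\le\alpha\le\beta,\quad1\le f\le\delta .
		\end{equation}
		The subtractive \name{Euclid}ean algorithm leads from $\{\varphi u,\varphi v\}$ to $\{u,v\}$ in $b$ steps. The elements
		subtracted are, up to powers of $\varphi$, the $m_j$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) A blow-up at a smooth point of a divisor adds the exceptional curve with the multiplicity of that divisor, and
	$|\tau|<1$ because $F$ contracts.

	(2) Here $m_i$ is the multiplicity of $C_{b-1}$ in the total transform of $C_i$. This includes $m_{-1}:=k$, which is at least
	$2$ because some centre is not free. We have $m_{b-1}=1$. For $i<b-1$ we have $m_i=m_{i+1}+\dots+m_{i+n}$, where
	$p_{i+1},\dots,p_{i+n}$ are those centres of $\Pi$ that lie on $C_i$. So the $m_i$ do not increase. Suppose that $m=(k+1)/2$
	occurs twice, and let $i\ge-1$ be the last index with $m_i>m$. Then $n\ge2$ and $m_i\ge2m>k$, which is impossible.

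	(3) Pull-back identifies the groups of divisors supported on the various $Z_j$, and we identify the one for $j=b$ with
	$\Lambda$ by $\sigma^*$. Let $v_j$ be the branch of $Z_j$ whose strict transform contains $p_{j+1}$, and $u_j$ the other
	branch. Then
	\[
		\{u_{j+1},v_{j+1}\}=\{u_j,v_j-u_j\},\qquad\varphi u_j=u_{j-b},\qquad\varphi v_j=v_{j-b},
	\]
	and $m_i=u_i$. This is the \name{Euclid}ean algorithm, and summing the identities $u_j=(u_j+v_j)-(u_{j+1}+v_{j+1})$ gives
	$\sum m_i=(\varphi-1)(u_b+v_b)$. Take $(u,v)=(u_i,v_i)$. Both $\varphi u$ and $\varphi v-\varphi u$ are effective at $p_i$,
	which gives all inequalities except $f\ge1$. If $f=0$, the total transform of $u_{i-nb}$ at $p_i$ would not contain the
	branch $v_i$ for any $n$. But it contains every $C_j$ with $i-nb\le j<i$ that passes through $p_i$, and $v_i$ is one of these
	for large $n$.
\end{proof}

In case (3) we have $\tr\varphi\ge1$. If $\det\varphi=1$, then $\alpha\ge1$ and $\tr\varphi\ge3$. The eigenvalues of $\varphi$
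are therefore real and different from $\pm1$. So in cases (2) and (3) all $\varphi^j-1$, $j\ge1$, are injective. Since $\C^*$ is
divisible, we can and do rescale the coordinates in these two cases so that
\begin{equation}
	\label{eq:normal}
	\z^\xi\circ F=\z^{\varphi\xi}\cdot(\text{unit with value $1$ at $0$})\qquad\text{for all }\xi\in\Lambda .
\end{equation}

\begin{definition}
	\label{def:exceptional}
	An \name{Inoue}-\name{Hirzebruch} surface is \emph{exceptional} if, for some $i$, the matrix of \eqref{eq:matrix} is one of
	\[
		\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad
		\begin{pmatrix}0&1\\1&2\end{pmatrix},\qquad
		\begin{pmatrix}1&2\\2&3\end{pmatrix}.
	\]
\end{definition}

These are the half \name{Inoue} surfaces with $b=1,2,3$ whose cycles of rational curves have self-intersection numbers $(-1)$,
$(-2,-4)$ and $(-3,-3,-3)$. The third is the triple cover of the first.

\section{Numerical invariants}
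\label{sec:chern}

A torsion-free sheaf $\hol G$ of rank $r\ge1$ is \emph{irreducible} if it has no subsheaf of rank strictly between $0$ and $r$.
Every torsion-free sheaf has a filtration with irreducible quotients. A non-zero morphism between irreducible sheaves is
generically an isomorphism.

We call the coefficients of a class in the basis $(e_i)$ its \emph{coordinates}, and write $\binom x2=x(x-1)/2$, which is
non-negative for all $x\in\Z$. If $c_1(\hol G)$ has coordinates $n_i$ and a line bundle $\hol L$ has coordinates $x_i$, the
\name{Riemann}-\name{Roch} theorem gives
\begin{equation}
	\label{eq:RR}
	\chi(\hol L)=-\sum_i\binom{x_i}2,\qquad
	\chi(\hol G\otimes\hol L)=\chi(\hol G)-\sum_i\Big(n_ix_i+r\binom{x_i}2\Big).
\end{equation}

\begin{definition}
	The \emph{excess} of $\hol G$ is $\ell(\hol G)=-\max_{\hol L}\chi(\hol G\otimes\hol L)$.
\end{definition}

The excess depends only on the rank and the \name{Chern} classes, so it is also defined for topological bundles. By
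\eqref{eq:RR} it equals $-\chi(\hol G)$ if $0\le n_i\le r$ for all $i$. Let $a_i\in\{0,\dots,r-1\}$ be the residue of $n_i$
modulo $r$. Twisting so that $n_i=a_i$, we find $c_2=\ell-\sum\binom{a_i}2$ and hence
\begin{equation}
	\label{eq:Delta}
	\Delta=2r\ell+m(r,c_1),\qquad m(r,c_1)=\sum_ia_i(r-a_i).
\end{equation}
The bound of \cite{TT} thus reads $\ell\ge0$. We need it together with its equality case.

\begin{lemma}
	\label{lem:chi}
	Every torsion-free sheaf $\hol G$ of rank $r$ has $\chi(\hol G)\le0$. If $\chi(\hol G)=0$, then $\hol G$ is locally free and
	the coordinates of $c_1(\hol G)$ lie in $[0,r]$.
\end{lemma}

\begin{proof}
	By additivity it suffices to prove the inequality for irreducible $\hol G$. In rank one it follows from \eqref{eq:RR}. In
	higher rank $H^0(\hol G)$ and $H^2(\hol G)=\Hom(\hol G,\hol K)^*$ vanish. The last assertion follows by applying the
	inequality to $\hol G^{\vee\vee}$ and to $\hol G\otimes\hol L_i^{\pm1}$.
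\end{proof}

For each $i$, write $n_i=y_{i1}+\dots+y_{ir}$ with integers that differ by at most one. Numerically, $\hol G$ is the sum of the
$r$ line bundles with coordinates $(y_{ip})_i$, minus $\ell(\hol G)$ points. For a second sheaf $\hol G'$, the \name{Euler} form
$\chi(\hol G,\hol G')=\sum(-1)^q\dim\Ext^q(\hol G,\hol G')$ is therefore given by
\begin{equation}
	\label{eq:euler}
	-\chi(\hol G,\hol G')=r'\ell(\hol G)+r\,\ell(\hol G')+\sum_{i,p,q}\binom{y'_{iq}-y_{ip}}2 .
\end{equation}

\begin{lemma}
	\label{lem:euler}
	Let $\hol G$ and $\hol G'$ be irreducible. Then $\Hom(\hol G,\hol G\otimes\hol K)=0$ and
	\[
		\dim\Hom(\hol G,\hol G'\otimes\hol K)\le-\chi(\hol G,\hol G').
	\]
	If equality holds, then $\ell(\hol G)=\ell(\hol G')=0$ and $|y'_{iq}-y_{ip}|\le1$ for all $i,p,q$.
\end{lemma}

\begin{proof}
	If the left hand side is zero, the inequality and its equality case follow from \eqref{eq:euler} and lemma~\ref{lem:chi}.
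	Otherwise $r=r'$, and the left hand side is $1$. Indeed, for two non-zero morphisms $g$ and $h$ the quotient
	$\det(g-\lambda h)/\det h$ is a polynomial in $\lambda$ with constant coefficients, and $g=\lambda h$ at a root.

	The class $c_1(\hol G')-c_1(\hol G)+rK$ is then effective, so $\sum_i(n_i'-n_i)\le-rb$ by \eqref{eq:nef}. This excludes
	$\hol G'=\hol G$. Since $\binom y2\ge-y$, the sum in \eqref{eq:euler} is at least $r^2b\ge1$. Equality in the lemma forces
	$r=b=1$, vanishing excesses and $y'-y=-1$.
\end{proof}

\section{Bundles above the bound}
\label{sec:above}

We use the filtered $\Ext$ groups of \name{Drezet} and \name{Le Potier} \cite[\S1]{DLP}, whose construction is homological and
applies equally to analytic sheaves. Let $\hol E$ have an increasing filtration with quotients $\hol G_1,\dots,\hol G_n$. There
is an exact sequence
\begin{equation}
	\label{eq:DLP}
	\Ext^1(\hol E,\hol E)\xrightarrow{\ \omega\ }\Ext^1_+\longrightarrow\Ext^2_- .
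\end{equation}
The groups $\Ext^\bullet_+$ are the abutment of a spectral sequence starting from the $\Ext^\bullet(\hol G_i,\hol G_j)$ with
$i<j$. Likewise $\Ext^\bullet_-$ is obtained from the $\Ext^\bullet(\hol G_j,\hol G_i)$ with $i\le j$. A first order deformation
of $\hol E$ to which the filtration extends lies in $\ker\omega$.

\begin{proposition}
	\label{prop:above}
	A topological bundle $E$ of rank $r\ge2$ with $\ell(E)\ge1$ has an irreducible holomorphic structure.
\end{proposition}

\begin{proof}
	We may assume that $c_1(E)=\sum a_ie_i$. Choose line bundles $\hol M_1,\dots,\hol M_r$ with coordinates in $\{0,1\}$ whose
	classes add up to $c_1(E)$. There are only countably many effective divisors, and $H^0(\hol K)=0$. So after twisting the
	$\hol M_p$ by general flat bundles we have $H^0(\hol M_p^\vee\otimes\hol M_q\otimes\hol K)=0$ for all $p,q$. In particular
	$H^2(\hol M_1^\vee\otimes\hol M_2)=0$, and for a set $W$ of $\ell(E)$ points the \name{Serre} construction gives a locally
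	free extension
	\[
		0\longrightarrow\hol M_2\longrightarrow\hol V\longrightarrow\hol M_1\otimes\hol I_W\longrightarrow0 .
	\]
	The bundle $\hol E_0=\hol V\oplus\hol M_3\oplus\dots\oplus\hol M_r$ has the \name{Chern} classes of $E$, so it is a
	holomorphic structure on $E$. Moreover $\Ext^2(\hol E_0,\hol E_0)=\Hom(\hol E_0,\hol E_0\otimes\hol K)^*=0$. Its versal
	deformation $(\hol E_t)_{t\in T}$ thus has a smooth base. After shrinking $T$, the \name{Kodaira}-\name{Spencer} map is onto
	at every point.

	The filtrations of the bundles $\hol E_t$ are parametrised by iterated relative \name{Douady} spaces of quotients over $T$
	\cite{Pourcin}, and these have countable topology \cite{Fujiki}. Decompose their reductions into countably many manifolds.
	By \name{Sard}'s theorem some $t\in T$ is a regular value for all of these. Then every filtration of $\hol E=\hol E_t$ extends
	to every first order deformation, so that $\omega=0$ in \eqref{eq:DLP}.

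	Take a filtration of $\hol E$ with irreducible quotients $\hol G_1,\dots,\hol G_n$, and suppose that $n\ge2$. By
	\eqref{eq:DLP} and \name{Serre} duality,
	\[
		-\sum_{i<j}\chi(\hol G_i,\hol G_j)\le\dim\Ext^1_+\le\dim\Ext^2_-\le\sum_{i\le j}\dim\Hom(\hol G_i,\hol G_j\otimes\hol K).
	\]
	So equality holds in lemma~\ref{lem:euler} for every pair $i<j$. All $\hol G_j$ have excess zero, and for each coordinate
	the integers $y$ belonging to all the $\hol G_j$ together differ by at most one. This means that $\ell(\hol E)=0$, contrary to
	the hypothesis. Hence $n=1$.
\end{proof}

\section{Meromorphic sections on the universal cover}
\label{sec:sections}

For a holomorphic bundle $\hol E$ on $S$ we write $\tilde{\hol E}$ for its pull-back to $\tilde S$.

\begin{proposition}
	\label{prop:section}
	If $H^1(S,\hol E\otimes\hol F_\lambda)=0$ whenever $|\lambda|=1$, then $\tilde{\hol E}$ has a non-zero meromorphic section
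	over $U$.
\end{proposition}

\begin{proof}
	Fix \name{Hermit}ian metrics on $S$ and $\hol E$, lift them to $\tilde S$, and put
	$Q(\eta)=\|\bar\partial\eta\|^2+\|\bar\partial^*\eta\|^2$ for $(0,1)$-forms $\eta$. The lowest eigenvalue of $Q$ on forms with
	values in $\hol E\otimes\hol F_\lambda$ is positive and continuous in $\lambda$. It is therefore bounded below on the unit
	circle. If $\eta$ is a compactly supported $\tilde{\hol E}$-valued form on $\tilde S$, then
	$\sum_n\lambda^{-n}\gamma^{n*}\eta$ is such a form on $S$. Integrating over $\lambda$ and using \name{Parseval}'s identity
	we get
	\begin{equation}
		\label{eq:gap}
		\|\eta\|^2\le C\,Q(\eta).
	\end{equation}
	As $\tilde S$ is complete, this extends to all $\eta\in L^2$ with $Q(\eta)<\infty$.

	Now consider the $L^2$ \name{Dolbeault} complex of $\tilde{\hol E}$ on $U$. Let $\rho$ be a smooth function with compact
	support in $\bar U$ that equals $1$ near $\partial U$. For $\eta$ in the domains of $\bar\partial$ and of its \name{Hilbert}
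	space adjoint, \eqref{eq:gap} applied to $(1-\rho)\eta$ gives
	\begin{equation}
		\label{eq:end}
		\|\eta\|^2\le C'\big(Q(\eta)+\|\eta\|^2_{L^2(\supp\rho)}\big).
	\end{equation}
	The boundary $\partial U$ is a strongly pseudoconvex sphere. By the subelliptic estimate \cite{FK}, $Q(\eta)+\|\eta\|^2$
	controls the $H^{1/2}$ norm of $\eta$ on $\supp\rho$. So a bounded sequence with $Q(\eta_n)\to0$ has a subsequence that
	converges in $L^2(\supp\rho)$, and then in $L^2(U)$ by \eqref{eq:end}. By \cite[Theorem~1.1.3]{Hoermander} it follows that the
	$L^2$ cohomology of $\tilde{\hol E}$ on $U$ in degree one has finite dimension.

	Let $\zeta$ be the first linear coordinate on $B$. Use $\varpi$ to regard the cap
	$\{\operatorname{Re}\zeta\ge1-3\varepsilon\}\cap\bar B$ as a subset of $\bar U$. For small $\varepsilon$ there is a nowhere
	vanishing holomorphic section $s$ of $\tilde{\hol E}$ near this cap. Let $\theta$ be a smooth function of
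	$\operatorname{Re}\zeta$ which is $0$ below $1-3\varepsilon$ and $1$ above $1-2\varepsilon$, and put
	$h=\zeta-1+\varepsilon$. The forms $h^{-n}\bar\partial\theta\otimes s$, $n\ge1$, are smooth, closed and square integrable on
	$U$. Hence there is a polynomial $P\ne0$ without constant term such that $P(1/h)\,\bar\partial\theta\otimes s=\bar\partial u$.
	The section $u$ is smooth in $U$. So $\theta P(1/h)s-u$ is meromorphic, and it is non-zero because it has a pole along the
	disc $\{h=0\}$.
\end{proof}

\section{Bundles on the bound}
\label{sec:minimal}

Let $\F$ be the field of meromorphic germs at $0\in B$. Let $M(\hol E)$ be the $\F$-vector space of meromorphic sections of
$\tilde{\hol E}$ over the sets $\varpi^{-1}(V)$, in the limit as $V$ shrinks to $0$. The operator $\Phi=\gamma^*$ acts on it,
with
\[
	\Phi(gs)=(g\circ F)\,\Phi s\qquad(g\in\F).
\]
The meromorphic functions on $\varpi^{-1}(V)$ are those of $V$. So elements of $M(\hol E)$ are independent over $\F$ exactly
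when their values at a general point are independent. In particular $\dim M(\hol E)$ is at most the rank of $\hol E$, and $\Phi$
preserves independence.

A $\Phi^n$-invariant subspace of dimension $d$ spans a saturated subsheaf of rank $d$ over some $\gamma^jU$. This subsheaf
agrees with its pull-back by $\gamma^n$. It therefore extends to $\tilde S$ and descends to a subsheaf of rank $d$ of
$\pi_n^*\hol E$.

\begin{proposition}
	\label{prop:hyperplane}
	Let $\hol E$ be irreducible of rank $r$ with $M(\hol E)\ne0$. Then $\pi_n^*\hol E$ has a subsheaf of rank $r-1$ for some $n$.
\end{proposition}

\begin{proof}
	Take $s\ne0$ in $M=M(\hol E)$. The span of the $\Phi^js$ is invariant, so it has dimension $r$. Thus both
	$s,\dots,\Phi^{r-1}s$ and $\Phi s,\dots,\Phi^rs$ are bases of $M$, and there is a relation
	\begin{equation}
		\label{eq:relation}
		s+g_1\Phi s+\dots+g_r\Phi^rs=0,\qquad g_j\in\F,\quad g_r\ne0 .
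	\end{equation}
	Replacing $s$ by $\Phi s$ replaces each $g_j$ by $g_j\circ F$. By lemma~\ref{lem:monomial} we may therefore assume that every
	non-zero $g_j$ has a divisor $\nu_j\in\Lambda$.

	Call $\xi\in\Lambda\otimes\Q$ non-negative if $\varphi^n\xi$ is effective for large $n$. By lemma~\ref{lem:monomial} this
	defines a total order, and $\varphi$ is strictly increasing for it. Hence $[j]=1+\varphi+\dots+\varphi^{j-1}$ is an increasing
	automorphism of $\Lambda\otimes\Q$. Let $\mu$ be the largest of the elements $-[j]^{-1}\nu_j$, attained for $j=j_0$. Then
	$\nu_j+[j]\mu$ is non-negative for all $j$ and zero for $j=j_0$. After applying a power of $\Phi$ to $s$ once more, all these
	divisors are effective. The integer $N=|\det[j_0]|$ satisfies $N\mu\in\Lambda$. It is prime to $\det\varphi$, which is $k$ on
	intermediate surfaces and $\pm1$ on the others.

	Pass to the smooth ramified cover of $(B,0)$ obtained by extracting $N$-th roots of the coordinates that define $Z$. Its
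	field of meromorphic germs is
	\[
		\F'=\bigoplus_{\xi\in N^{-1}\Lambda/\Lambda}\F\,\z^\xi .
	\]
	The germ $F$ lifts to a germ $F'$ such that $\z^\xi\circ F'$ is $\z^{\varphi\xi}$ times a unit lying in $\F$. For $c\in\C^*$
	define $\Psi\colon\F'\to\F'$ by $\Psi y=c\,\z^\mu\,(y\circ F')$. Then
	\[
		Ty:=y+\sum_jg_j\Psi^jy=y+\sum_jc^jh_j\,(y\circ F'^j),
	\]
	where $h_j$ is independent of $c$ and has divisor $\nu_j+[j]\mu$, or is zero if $g_j=0$. All $h_j$ are holomorphic and
	$h_{j_0}(0)\ne0$. We can thus choose $c$ with $1+\sum c^jh_j(0)=0$.

	Let $V'$ be the preimage of a small ball, so that $F'(V')\Subset V'$. By \name{Montel}'s theorem, $T$ acts on the bounded
	holomorphic functions on $V'$ as the identity plus a compact operator. It is not surjective, since every $Ty$ vanishes at $0$.
	By the \name{Fredholm} alternative there is $y\ne0$ with $Ty=0$.

	Let $\vartheta\colon M\to\F'$ be the $\F$-linear map with $\vartheta(\Phi^js)=\Psi^jy$ for $0\le j<r$. Because of
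	\eqref{eq:relation} and $Ty=0$, it satisfies $\vartheta\Phi=\Psi\vartheta$. The operator $\Psi$ sends the summand of $\F'$
	with index $\xi$ into the one with index $\varphi\xi+\mu$. This is a permutation of the finite set $N^{-1}\Lambda/\Lambda$,
	say of order $n$. The kernel of any non-zero component of $\vartheta$ is then a $\Phi^n$-invariant hyperplane in $M$.
\end{proof}

For line bundles write $\hol L\sim\hol L'$ if $\hol L^\vee\otimes\hol L'$ has a non-zero meromorphic section. In the abelian
category of coherent sheaves modulo torsion sheaves, line bundles are simple objects, and $\sim$ means isomorphism.

\begin{definition}
	A line bundle $\hol L$ on $S_r$ is \emph{primitive} if $\gamma^{j*}\hol L\not\sim\hol L$ for $0<j<r$.
\end{definition}

\begin{theorem}
	\label{thm:structure}
	\begin{enumerate}
		\item If $\hol L$ is a primitive line bundle on $S_r$, then $\pi_{r*}\hol L$ is irreducible.
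		\item If $\hol E$ is irreducible of rank $r\ge2$ with $\ell(\hol E)=0$, then $\pi_r^*\hol E$ has a saturated subsheaf
		$\hol L$ which is a primitive line bundle, and the natural map $\pi_{r*}\hol L\to\hol E$ is injective.
	\end{enumerate}
\end{theorem}

\begin{proof}
	(1) The pull-back of $\pi_{r*}\hol L$ is $\bigoplus_j\gamma^{j*}\hol L$. Modulo torsion the summands are simple and pairwise
	non-isomorphic, so every subsheaf is a partial sum. The only $\gamma$-invariant ones are zero and the whole.

	(2) Twist so that $\chi(\hol E)=0$. The bundle $\hol E'=\hol E^\vee\otimes\hol K$ is also irreducible with
	$\chi(\hol E')=0$. By irreducibility $H^0$ and $H^2$ of every $\hol E'\otimes\hol F_\lambda$ vanish, and hence so does $H^1$.
	By propositions~\ref{prop:section} and~\ref{prop:hyperplane} some $\pi_n^*\hol E'$ has a subsheaf of corank one. Its
	annihilator gives a rank one subsheaf of $\pi_n^*\hol E$. Let $n$ be minimal such that $\pi_n^*\hol E$ has a rank one
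	subsheaf, and let $\hol L$ be a saturated one. It is reflexive, hence a line bundle.

	Suppose that $\hol L$ is not primitive, so that $\gamma^{j*}\hol L\sim\hol L$ for a proper divisor $j$ of $n$. The meromorphic
	morphisms from $\hol L$ to $\pi_n^*\hol E$ form a non-zero complex vector space. Its dimension is at most $r$, because
	meromorphic functions on $S_n$ are constant. After fixing a meromorphic isomorphism between $\hol L$ and $\gamma^{j*}\hol L$,
	pull-back by $\gamma^j$ acts linearly on this space. The saturated image of an eigenvector is $\gamma^j$-invariant and
	descends to $S_j$. This contradicts the minimality of $n$.

	So $\hol L$ is primitive. The non-zero map $\pi_{n*}\hol L\to\hol E$ goes between irreducible sheaves by (1). It is therefore
	injective, and $n=r$.
\end{proof}

\section{Line bundles on cyclic covers}
\label{sec:line}

For a line bundle $\hol L$ on $S_n$ with coordinates $x_j$ put
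\begin{equation}
	\label{eq:xi}
	\xi(\hol L)=\sum_{s=0}^{n-1}\sum_{i=0}^{b-1}x_{i+sb}\,\varphi^{n-1-s}m_i\in\Lambda,\qquad d(\hol L)=\sum_jx_j .
\end{equation}

\begin{lemma}
	\label{lem:line}
	Let $\hol L$ and $\hol L'$ be line bundles on $S_n$.
	\begin{enumerate}
		\item If $\hol L\sim\hol L'$, then $\xi(\hol L)-\xi(\hol L')\in(\varphi^n-1)\Lambda$.
		\item On an \name{Enoki} surface, $\gamma^{j*}\hol L\sim\hol L$ if and only if $n$ divides $j\,d(\hol L)$.
		\item On the other surfaces, $\gamma^{j*}\hol L\sim\hol L$ if and only if
		$(\varphi^j-1)\xi(\hol L)\in(\varphi^n-1)\Lambda$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The canonical section of $\hol O(D_i)$ over $A_0$ extends to a section $s$ of $\tilde{\hol L}_i$ over $U$. By the gluing that
	defines $\hol L_i$ it satisfies $\Phi s=gs$, where $g$ is an equation of $\sigma^*D_i$. Apply this to $S_n$, for which the
	germs $\varphi^{n-1-s}m_i$ play the role of the $m_i$. Flat bundles have sections with constant $g$. It follows that every
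	$\hol L$ has a non-zero $s\in M(\hol L)$ with $\Phi^ns=gs$, where $g$ has divisor $\xi(\hol L)$. The bundle
	$\gamma^{j*}\hol L$ has such a section with $g\circ F^j$ in place of $g$.

	Now $\hol L\sim\hol O$ if and only if some $hs\ne0$ is $\Phi^n$-invariant, that is, if
	\begin{equation}
		\label{eq:coboundary}
		g=h/(h\circ F^n)\qquad\text{for some }h\in\F^* .
	\end{equation}
	Iterating this equation and using lemma~\ref{lem:monomial}, we see that the divisor of $h$ lies in $\Lambda$. This proves (1).
	Conversely, every unit $g$ with $g(0)=1$ satisfies \eqref{eq:coboundary}, with the convergent product
	$h=\prod_{i\ge0}g\circ F^{ni}$.

	It remains to apply this to $(g\circ F^j)/g$. In case (3), by \eqref{eq:normal}, this germ is a unit with value $1$ times
	the monomial with divisor $(\varphi^j-1)\xi(\hol L)$, and the claim follows. In case (2) it is a unit with value
	$\tau^{jd(\hol L)}$. The germ $h/(h\circ F^n)$ is a unit only if $h$ is a power $z^i$ times a unit, and then its value is
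	$\tau^{-ni}$. As $0<|\tau|<1$, the claim follows again.
\end{proof}

Fix $r\ge2$ and integers $0\le a_i<r$. Call a line bundle on $S_r$ \emph{admissible} if its coordinates lie in $\{0,1\}$ and
$\sum_sx_{i+sb}=a_i$ for all $i$. Its direct image then has $c_1=\sum a_ie_i$ and $\chi=0$, so its excess is zero.

\begin{proposition}
	\label{prop:admissible}
	Suppose that $S$ is not an \name{Enoki} surface and that $I=\{i\colon a_i\ne0\}$ is not empty. Then there is a primitive
	admissible line bundle, unless $S$ is exceptional, $r=2$ and all $a_i$ equal $1$.
\end{proposition}

\begin{proof}
	Assume that there is none, and let $P_r$ be the $r$-th cyclotomic polynomial. By lemma~\ref{lem:line}(3), an admissible
	$\hol L$ satisfies $(\varphi^j-1)\xi(\hol L)\in(\varphi^r-1)\Lambda$ for a proper divisor $j$ of $r$. Since $\varphi^j-1$ is
	injective, $\xi(\hol L)\in P_r(\varphi)\Lambda$. For $i\in I$ we have $0<a_i<r$. So there are two admissible bundles whose
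	coordinates differ only in that $(x_{i+(r-2)b},x_{i+(r-1)b})$ is $(1,0)$ for one and $(0,1)$ for the other. Subtracting gives
	\begin{equation}
		\label{eq:divisible}
		(\varphi-1)m_i\in P_r(\varphi)\Lambda\qquad\text{for all }i\in I .
	\end{equation}
	For $r=2$ these conditions say that
	\begin{equation}
		\label{eq:ranktwo}
		2m_i\equiv0\quad(i\in I)\qquad\text{and}\qquad\sum_{i\in I}m_i\equiv0\qquad\text{modulo }(\varphi+1)\Lambda .
	\end{equation}

	\emph{Intermediate surfaces.} Let $r\ge3$. The greatest common divisor of $P_r(k)$ and $k-1$ divides $P_r(1)$. So
	\eqref{eq:divisible} and $1\le m_i\le k$ give $P_r(k)\le P_r(1)k$. If $r$ is a power of a prime $p$, then $P_r(1)=p$, whereas
	the inequality of arithmetic and geometric means gives $P_r(k)>p\,k^{\deg P_r/2}\ge pk$. Otherwise $P_r(1)=1$. But
	$P_r(k)>(k-1)^2\ge k$ for $k\ge3$, and $P_r(2)$ is odd and larger than $1$. Each case is contradictory.

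	For $r=2$, the first condition in \eqref{eq:ranktwo} gives $m_i=(k+1)/2$ for $i\in I$. Then $I$ has only one element by
	lemma~\ref{lem:weights}(2), and the second condition fails.

	\emph{\name{Inoue}-\name{Hirzebruch} surfaces, $r\ge3$.} Take $u=m_i$ with $i\in I$ and use \eqref{eq:matrix}. Put
	$t=\alpha+\delta$ and $\epsilon=\det\varphi$. The lattice spanned by $u$ and $\varphi u$ has index $f$, and $\varphi-1$ maps it
	into $P_r(\varphi)\Lambda$. Comparing indices gives
	\[
		\prod_\zeta|\zeta^2-t\zeta+\epsilon|=|\det P_r(\varphi)|\le f\,|1-t+\epsilon|,
	\]
	where $\zeta$ runs through the primitive $r$-th roots of unity. If $\epsilon=-1$, each of the at least two factors
	$|t-2\sqrt{-1}\operatorname{Im}\zeta|$ exceeds $t$, while the right hand side is at most $t^2$. If $\epsilon=1$, the left hand
	side is $\prod|t-2\operatorname{Re}\zeta|$. This is the square of an integer larger than $t-2$, while the right hand side is at
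	most $(t-1)(t-2)$. Both cases are impossible.

	\emph{\name{Inoue}-\name{Hirzebruch} surfaces, $r=2$.} With the same notation put $D=\det(\varphi+1)=1+t+\epsilon$. Then
	$D(\varphi+1)^{-1}u=(\delta+1)u-fv$. So by \eqref{eq:ranktwo}, $D$ divides $2f$ and $2(\delta+1)$. Since $0<f<\delta+1$, this
	forces $\delta+1\ge D$. Hence $\epsilon=-1$, $D=t$ and $\alpha\le1$.

	If $\alpha=0$, then $\beta=f=1$ and $\delta\in\{1,2\}$, which gives the first two matrices of
	definition~\ref{def:exceptional}. For the first, $b=1$. For the second, $b=2$ and both $m_j$ represent the non-zero element of
	$\Lambda/(\varphi+1)\Lambda\cong\Z/2$. In either case \eqref{eq:ranktwo} shows that $I$ contains all indices.

	If $\alpha=1$, then $D=\delta+1=\beta f$ divides $2f$ and exceeds $f$. So $\beta=2$ and $\delta=2f-1$. The \name{Euclid}ean
	algorithm subtracts $u+fv$, then $u+(f-1)v$, and then $f-1$ times $v$. In
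	\[
		\Lambda/(\varphi+1)\Lambda=(\Z/2)\,u\oplus(\Z/f)\,v
	\]
	the $m_j$ are therefore, up to sign, $u$, $u-v$ and $f-1$ copies of $v$. For $f\ge3$ only the first is killed by $2$, and
	\eqref{eq:ranktwo} cannot hold. For $f=2$ we have the third matrix. The $m_j$ are then the three non-zero elements of
	$(\Z/2)^2$, so $I$ contains all indices. For $f=1$ the intermediate basis $(u,u+v)$ of the algorithm has the second matrix,
	and we are in a case already treated.
\end{proof}

\section{The existence theorem}
\label{sec:result}

Recall from \eqref{eq:Delta} that $m(r,c_1)=\sum a_i(r-a_i)$, where the $a_i\in\{0,\dots,r-1\}$ are the coordinates of $c_1$
modulo $r$. No holomorphic structure exists if $\Delta<m(r,c_1)$. The following theorem settles all other cases.

\begin{theorem}
	\label{thm:main}
	Let $S$ be a \name{Kato} surface and $E$ a topological complex vector bundle of rank $r\ge2$ on $S$.
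	\begin{enumerate}
		\item If $\Delta(E)>m(r,c_1(E))$, then $E$ has an irreducible holomorphic structure.
		\item If $\Delta(E)=m(r,c_1(E))$ and $S$ is an \name{Enoki} surface, then $E$ has an irreducible holomorphic structure if
		and only if $\gcd(r,c_1(E)\cdot K)=1$.
		\item If $\Delta(E)=m(r,c_1(E))$ and $S$ is an intermediate or \name{Inoue}-\name{Hirzebruch} surface, then $E$ has an
		irreducible holomorphic structure, except in the following two cases, in which it has none:
		\begin{enumerate}
			\item $c_1(E)\in rH^2(S,\Z)$;
			\item $r=2$, $c_1(E)\equiv K\bmod2$, and $S$ is one of the three exceptional half \name{Inoue} surfaces.
		\end{enumerate}
	\end{enumerate}
\end{theorem}

\begin{proof}
	Part (1) is proposition~\ref{prop:above}. For the rest we twist so that $c_1(E)=\sum a_ie_i$ and $\chi(E)=0$. Every admissible
	line bundle on $S_r$ has $d=\sum a_i=-c_1(E)\cdot K$. So the existence statements follow from theorem~\ref{thm:structure}(1),
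	combined with lemma~\ref{lem:line}(2) or proposition~\ref{prop:admissible}.

	Conversely, let $\hol E$ be an irreducible structure on $E$ and $\hol L\subset\pi_r^*\hol E$ as in
	theorem~\ref{thm:structure}(2). The saturations of the sums $\hol L+\dots+\gamma^{j*}\hol L$ filter $\pi_r^*\hol E$, with rank
	one quotients $\hol G_0=\hol L,\hol G_1,\dots,\hol G_{r-1}$. Their \name{Euler} characteristics add up to zero. By
	lemma~\ref{lem:chi} on $S_r$, they are all line bundles with coordinates in $\{0,1\}$. Moreover
	$\hol G_j\sim\gamma^{j*}\hol L$.

	On an \name{Enoki} surface, $d=d(\hol L)$ is prime to $r$ by lemma~\ref{lem:line}(2). In particular $0<d<rb$. By
	lemmas~\ref{lem:line}(1) and~\ref{lem:weights}(1) we have $d(\hol G_j)\equiv d\bmod rb$. Since $0\le d(\hol G_j)\le rb$, this
	gives $d(\hol G_j)=d$. Summing over $j$ yields $\sum a_i=d$, which proves (2).

	In case (3a) the classes of the $\hol G_j$ add up to zero, so they all vanish. Then $\hol L$ is flat and
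	$\gamma^*\hol L\cong\hol L$, contradicting primitivity.

	In case (3b) the injection $\pi_{2*}\hol L\to\hol E$ gives $\det\pi_{2*}\hol L\sim\det\hol E$. The coordinates of
	$\det\pi_{2*}\hol L$ are $x_i+x_{i+b}$. So \eqref{eq:xi}, lemma~\ref{lem:line}(1) and lemma~\ref{lem:weights}(3) give
	\[
		\xi(\hol L)\equiv\xi(\det\pi_{2*}\hol L)\equiv\xi(\det\hol E)=\sum_im_i\equiv0\qquad\text{modulo }(\varphi-1)\Lambda .
	\]
	For each of the three exceptional matrices, $(\varphi+1)\Lambda$ contains $2\Lambda$, and hence it contains
	$(\varphi-1)\Lambda$. Thus $\xi(\hol L)\in(\varphi+1)\Lambda$, and $\hol L$ is not primitive by lemma~\ref{lem:line}(3). This
	is again a contradiction.
\end{proof}

For $b=1$, $r=2$, $c_1=K$ and $c_2=0$ the theorem agrees with the description in \cite{Sch}. In rank two a bundle is irreducible
exactly when it is not filtrable. In higher rank we obtain a criterion for non-filtrable bundles that no longer depends on the
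type of the surface.

\begin{corollary}
	Let $E$ be a topological bundle of rank $r$ on a \name{Kato} surface.
	\begin{enumerate}
		\item If $r\ge3$, then $E$ has a non-filtrable holomorphic structure if and only if $\Delta(E)\ge m(r,c_1(E))$ and
		$\Delta(E)>0$.
		\item If $\Delta(E)=m(r,c_1(E))$, then every holomorphic structure on $E$ becomes an iterated extension of line bundles on
		a finite cyclic cover.
	\end{enumerate}
\end{corollary}

\begin{proof}
	Let $\hol E$ have excess zero, twisted so that $c_1=\sum a_ie_i$. By lemma~\ref{lem:chi}, the irreducible quotients of a
	filtration of $\hol E$ are vector bundles with $\chi=0$ and non-negative coordinates. By theorem~\ref{thm:structure} they all
	become filtrable on a common cover, where the rank one quotients are line bundles by lemma~\ref{lem:chi}. This proves (2). If
	$\Delta=0$, the irreducible quotients have $c_1=0$, so they have rank one by theorem~\ref{thm:main}. This proves necessity
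	in (1).

	Sufficiency follows from theorem~\ref{thm:main}, except on \name{Enoki} surfaces with $\ell=0$ and some $a_i\ne0$. There, as
	$r\ge3$, we can choose $a_i'\in\{0,1,2\}$ with $0\le a_i-a_i'\le r-2$ and $\sum a_i'$ odd. By theorem~\ref{thm:main}(2) there
	is an irreducible bundle of rank two with $c_1=\sum a_i'e_i$ and $\chi=0$. Adding $r-2$ suitable line bundles with coordinates
	in $\{0,1\}$ gives a non-filtrable structure on $E$.
\end{proof}

\end{document}
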